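\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sumin}{\sum_{\mathrm{in}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Instability of the Liouville property]{\bf Instability of the Liouville property on groups with rapidly decaying return probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the return probability of the simple random walk on a Cayley graph is $O(\exp(-cn^\beta))$ with $\beta>1/2$. We construct conductances, arbitrarily close to $1$ and tending to $1$ at infinity, which admit a non-constant bounded harmonic function. The same is proved for $\beta\leq 1/2$ if the entropy exponent is smaller than $\beta/(1-\beta)$.
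\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be an infinite group with identity $o$ and a finite symmetric generating set $S\not\ni o$. Let $X=(X_n)_{n\geq0}$ be the simple random walk on its Cayley graph, started at $o$, and let $P$ be its transition matrix. Given \emph{conductances} $a(x,y)=a(y,x)>0$ on the edges, a function $h$ is \emph{$a$-harmonic} if
\[
\sum_{y\sim x}a(x,y)(h(y)-h(x))=0\quad\text{for all }x\in\Gamma .
\]
If $a\equiv1$ we simply say harmonic. The \emph{Liouville property} means that all bounded $a$-harmonic functions are constant. We study the problem of deciding on which groups this property survives a small change of the conductances.

It survives every bounded change if $\Gamma$ has polynomial growth, by the discrete version of Moser's Harnack inequality \cite{De}. For general graphs it is unstable, as was shown by Lyons \cite{Ly} and Benjamini \cite{Be} with graphs designed for that purpose. On groups, attention has centered on whether it depends on the generating set (cf. the introduction of \cite{PZ}). Benjamini and Revelle \cite{BR} showed that set recurrence and the Green function can be unstable on Liouville groups.

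A general positive result for invariant walks is known in terms of the return probability, whose decay is a quasi-isometry invariant \cite{PS}. Sharpening \cite{SZ}, Peres and Zheng \cite{PZ} proved that for $\beta<1/2$
\begin{equation}\label{eq:PZ}
P^{2n}(o,o)\geq e^{-Cn^\beta}\ \text{ for all }n\quad\Longrightarrow\quad H(X_n)=O\big(n^{\beta/(1-\beta)}\big),
\end{equation}
where $H$ is the Shannon entropy. Such groups therefore have the Liouville property, and the exponent $1/2$ cannot be increased \cite{KoV}. There is no converse for invariant walks. Erschler \cite{Er} constructed groups of intermediate growth with arbitrarily large F\o lner function. Among them are groups with $P^{2n}(o,o)=O(e^{-n^\beta})$ for any given $\beta<1$, and all their Cayley graphs are Liouville by the theorem of Avez (cf. \cite{KV}).

We show that a converse does hold once an arbitrarily small non-invariant perturbation is allowed. Nothing is assumed about the algebraic structure of $\Gamma$, and the generating set is arbitrary.

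The main step is a way of imitating a drift by conductances close to $1$. For a suitable harmonic function $U$, the Doob transform of $X$ stays forever in $\{U>0\}$ with positive probability. This walk is reversible, but its conductances $U(x)U(y)$ are unbounded. We add to its drift a larger random drift which oscillates and has mean zero. The extra drift hardly affects the chance of staying in $\{U>0\}$. It does, however, allow us to write the resulting current as a gradient times conductances close to $1$, up to an error of finite energy (cf. Proposition \ref{prop:main}).

It is known that conductances which vary in time can produce a drift. This is the idea of a Brownian ratchet, and it appears for walks on $\Z$ in the work of Huang and Kumagai \cite{HK}. Our conductances do not vary in time, and the part of time is played by the Green metric of \cite{BB}. The function $U$ comes from a harmonic cocycle; the associated martingales were used to study random walks in \cite{LP,EO}. The error of finite energy is handled by an entropy inequality of Donsker--Varadhan type \cite{DV}.

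For a finite set $\Sigma\subset\Gamma$ let $P_\Sigma$ be the restriction of $P$ to $\Sigma\times\Sigma$ and let $\lambda(\Sigma)=1-\|P_\Sigma\|_{2\to2}$ be the first Dirichlet eigenvalue. Denote by $|x|$ the word length and put $B_r=\{x:|x|\leq r\}$. Events indexed by $n$ hold \emph{with overwhelming probability} (w.o.p.) if their complements have probability $O(n^{-q})$ for every $q$. We will use the following condition.

\medskip
\noindent{\bf (R)} There are $\gamma\in(0,1)$ and finite sets $\Sigma_n\subset\Gamma$ such that $\{X_0,\dots,X_n\}\subset\Sigma_n$ w.o.p. and $\lambda(\Sigma_n)\geq n^{\gamma-1}$ for all large $n$.
\medskip

\begin{Thm}[Instability]\label{tm:main}
Assume {\rm (R)}. For every $\varepsilon>0$ there are conductances $a$ on the Cayley graph such that $|a-1|\leq\varepsilon$, $a(x,y)\to1$ as $|x|\to\infty$, and there exists a non-constant bounded $a$-harmonic function.
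\end{Thm}

The exponent $-1$ in (R) is critical. On $\Z^k$ the conclusion is false, although the balls of radius $\sqrt n\log n$ contain the path w.o.p. and have $\lambda\geq c/(n\log^2n)$.

\begin{Thm}[Return probability, entropy and speed]\label{tm:return}
Condition {\rm (R)}, and hence the conclusion of Theorem \ref{tm:main}, holds in each of the following cases, where $\beta,\nu\in(0,1]$ and $c,C,\theta>0$:
\begin{itemize}
\item[(a)] $P^{2n}(o,o)\leq Ce^{-cn^\beta}$ with $\beta>1/2$;
\item[(b)] $P^{2n}(o,o)\leq Ce^{-cn^\beta}$ and $H(X_n)\leq Cn^\nu$ with $\nu(1-\beta)<\beta$;
\item[(c)] $\lambda(B_n)\geq cn^{-\theta}$ and $\E|X_n|\leq Cn^\nu$ with $\nu\theta<1$.
\end{itemize}
\end{Thm}

Suppose that $-\log P^{2n}(o,o)=n^{\beta+o(1)}$ with $\beta>0$ and that $H(X_n)=n^{\nu+o(1)}$. By (b), the Liouville property can survive all small perturbations only if $\beta\leq1/2$ and $\nu$ has the extremal value $\beta/(1-\beta)$. Some extremal groups satisfy (R) as well. On $\Z\wr\Z$ with the standard generators, for instance, one can take for $\Sigma_n$ the elements of $B_n$ whose lamps are bounded by $n^{1/3}$. We do not settle the extremal case in general. Also, our conductances are not invariant, so the results do not address dependence on the generating set.

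Section \ref{sect:prep} contains estimates of the Green function, the construction of $U$ and three elementary lemmas. Theorem \ref{tm:main} is proved in Section \ref{sect:inst} and Theorem \ref{tm:return} in Section \ref{sect:ret}.

\section{Preparatory results}\label{sect:prep}

Put $d=|S|$. For a function $f$ and an oriented edge $(x,y)$ we write
\[
\nabla f=f(y)-f(x),\qquad \bar f=\tfrac12(f(x)+f(y)),\qquad f^*=|f(x)|+|f(y)|,
\]
so that $\nabla(fh)=\bar f\,\nabla h+\bar h\,\nabla f$. Let
\[
|\nabla f|(x)=\max_{y\sim x}|\nabla f(x,y)|,\qquad \Delta f(x)=\sum_{y\sim x}\nabla f(x,y).
\]
In an expression attached to the edge $(x,y)$, a function of one vertex written without argument is evaluated at $x$. The positive constants $c,C$ may change from line to line.

In this section and the next we assume (R). Replacing $\Sigma_n$ by $\Sigma_n\cap B_n$, we may suppose that $\Sigma_n\subset B_n$. For large $n$,
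\[
\tfrac12\leq\P(X_0,\dots,X_n\in\Sigma_n)\leq|B_n|^{1/2}e^{-n^\gamma},
\]
so $|B_n|\geq e^{n^\gamma}$. By a theorem of Varopoulos (cf. \cite[Corollary 14.5]{Wo}), this growth implies $\sup_xP^k(o,x)\leq C\exp(-ck^{\gamma/(\gamma+2)})$. Thus $X$ is transient and the Green function $G(x)=\sum_kP^k(o,x)$ tends to $0$ at infinity. Since $|B_n|\leq(d+1)^n$, it also follows that
\begin{equation}\label{eq:occ}
\sum_{x\in B_n}G(x)\leq\sum_{k\geq0}\min\Big\{1,|B_n|\sup_xP^k(o,x)\Big\}\leq Cn^C .
\end{equation}
Define
\[
w(x)=\log\frac{G(o)}{G(x)}\geq0 .
\]
The function $G$ is superharmonic, and harmonic off $o$. In particular $|\nabla w|\leq\log d$.

\begin{Lem}\label{lem:green}
Let $m=\lceil n^{1-\gamma/2}\rceil$. W.o.p., $w(X_k)\geq w(X_n)+n^{\gamma/3}$ for all $k\geq n+m$.
\end{Lem}
\begin{proof}
Let $\Sigma=\Sigma_{2n}$. Since $\sum_xP^n(o,x)^2/G(x)\leq1$, the Cauchy--Schwarz inequality and \eqref{eq:occ} give
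\begin{align*}
\E\bigg[\sqrt{\frac{G(X_{n+m})}{G(X_n)}};\,X_n,\dots,X_{n+m}\in\Sigma\bigg]
&=\Big\langle\frac{P^n(o,\cdot)}{\sqrt G},P_\Sigma^m\sqrt G\Big\rangle_{\ell^2(\Sigma)}\\
&\leq Cn^C\exp\big(-\tfrac12n^{\gamma/2}\big).
\end{align*}
Now apply the maximal inequality to the supermartingale $\sqrt{G(X_k)}$, $k\geq n+m$, conditionally on the first $n+m$ steps.
\end{proof}

Using the lemma at time $\lfloor n/2\rfloor$ we get
\begin{equation}\label{eq:wlow}
w(X_n)\geq n^{\gamma/4}\ \text{ w.o.p.},\qquad\text{and hence}\qquad\sum_{x:\,w(x)\geq1}G(x)w(x)^{-8/\gamma}<\infty .
\end{equation}

\begin{Prop}\label{prop:super}
There are functions $\kappa\colon\Gamma\to(0,1]$ and $V\asymp e^{-w/4}$ and a constant $c_0\in(0,1/2)$ with the following properties.
\begin{itemize}
\item[(a)] $\kappa(X_n)\geq n^{\gamma/4-1}$ w.o.p.
\item[(b)] If $|r(x,y)-1|\leq c_0\sqrt{\kappa(x)}$ for all $y\sim x$, then
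\[
\sum_{y\sim x}r(x,y)\nabla V(x,y)\leq-c_0\,\kappa(x)V(x).
\]
\end{itemize}
\end{Prop}
\begin{proof}
Let $T(x)$ be the least integer $m\geq1$ such that
\[
\P_x\big(w(X_k)\leq w(x)+1\text{ for some }k\geq m\big)\leq\tfrac12,
\]
and put $\kappa=T^{-1-\gamma/4}$. By Lemma \ref{lem:green} and the Markov property, $T(X_n)\leq\lceil n^{1-\gamma/2}\rceil$ w.o.p. This gives (a).

Let $\Lambda_j=\{j\leq w<j+1\}$ for $j\geq0$. Starting in the finite set $\Lambda_j\cap\{T\leq m\}$, the walk returns to it at some time $k\geq m$ with probability at most $1/2$. So from any starting point the expected number of visits to this set is at most $2m$. Summing over dyadic $m$, we see that
\[
p_j(x)=\E_x\sum_{k\geq0}(\kappa1_{\Lambda_j})(X_k)\leq C .
\]
Since $G$ is superharmonic, $\Lambda_j$ is hit from $x$ with probability at most $e^{j+1-w(x)}$. Therefore $p_j\leq C\min\{1,e^{j-w}\}$, and
\[
V=\Big(e^{-w/2}+\sum_{j\geq0}e^{-j/2}p_j\Big)^{1/2}
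\]
is comparable to $e^{-w/4}$. As $e^{-w/2}$ is superharmonic and $\Delta p_j=-d\kappa1_{\Lambda_j}$, we have $\Delta(V^2)\leq-c\kappa V^2$. Hence
\[
2V\Delta V\leq-c\kappa V^2-\sum_{y\sim x}|\nabla V|^2 .
\]
Finally, $2V\sum_y|r-1||\nabla V|\leq dc_0^2\kappa V^2+\sum_y|\nabla V|^2$, so (b) holds for small $c_0$.
\end{proof}

An infinite finitely generated amenable group has a non-zero \emph{harmonic cocycle} (Mok, Korevaar--Schoen, Shalom; cf. \cite[Theorem 6.1]{Sh} and \cite{LP,EO}). This means that there are an orthogonal representation $\pi$ on a real Hilbert space $\mathcal H$ and a non-zero map $b\colon\Gamma\to\mathcal H$ with
\[
b(xy)=b(x)+\pi(x)b(y),\qquad\sum_{y\in S}b(y)=0 .
\]

\begin{Lem}\label{lem:gauss}
If $\Gamma$ is amenable, there is a random harmonic function $u$ with $u(o)=0$ such that:
\begin{itemize}
\item[(a)] $\sup_x\bE\,|\nabla u|(x)^q<\infty$ for every $q>0$;
\item[(b)] for every integer $K\geq1$ there are $m$ and $C$ such that
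\[
\bP\Big(\max_{xB_m}|\nabla u|<t\Big)\leq Ct^K\quad\text{for all }x\in\Gamma,\ t>0 .
\]
\end{itemize}
\end{Lem}
\begin{proof}
The closed linear span of $b(\Gamma)$ is invariant, so we may assume that it equals $\mathcal H$. Note that $|u(xy)-u(x)|\leq m\max_{xB_m}|\nabla u|$ for $y\in B_m$.

If $\dim\mathcal H=\infty$, let $u$ be the centered Gaussian field with covariance $\langle b(x),b(y)\rangle$. It is harmonic because $\Delta u(x)$ has variance zero, and (a) is clear. Choose $y_1,\dots,y_K$ such that the vectors $b(y_i)$ are linearly independent. Then $(u(xy_i)-u(x))_{i\leq K}$ is a non-degenerate Gaussian vector whose law does not depend on $x$. This gives (b).

If $\dim\mathcal H<\infty$, let $u=\langle v,b\rangle$ for a fixed unit vector $v$. This function is Lipschitz. If the vectors $b(y_i)$ form a basis, then
\[
\max_i|u(xy_i)-u(x)|=\max_i|\langle\pi(x)^{-1}v,b(y_i)\rangle|\geq c
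\]
for all $x$. So the probability in (b) vanishes for small $t$.
\end{proof}

For a harmonic function $U$, the \emph{$U$-walk} $(Y_n)$ starts at $o$ and steps from $x$ to $y\sim x$ with probability $U(y)/(dU(x))$. It is well defined as long as $U(x)>0$ and $|\nabla U|(x)\leq U(x)/2$.

\begin{Prop}\label{prop:doob}
Let $\Gamma$ be amenable and $\eta\in(0,1/4)$. There are a harmonic function $u$ with $u(o)=0$ and constants $M,M_1>0$ such that, for both $U=M+u$ and $U=M-u$, the $U$-walk satisfies with positive probability
\begin{equation}\label{eq:reg}
U(Y_n)\geq2M_1(n+1)^{1/2-\eta}\quad\text{and}\quad|\nabla U|(Y_n)\leq M_1(n+1)^{\eta}
\end{equation}
for all $n\geq0$.
\end{Prop}
\begin{proof}
Take $u$ from Lemma \ref{lem:gauss}, independent of $X$, and let $\bP$ be their joint law. Let $U=M+u$ with $M\geq1$. Let $\tau$ be the first $n$ for which \eqref{eq:reg} fails with $X_n$ in place of $Y_n$. Given $u$, the process $U_n=U(X_{n\wedge\tau})$ is a positive martingale and $U_{n+1}\leq\frac32U_n$. The probability that the $U$-walk satisfies \eqref{eq:reg} forever is
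\[
\lim_{n\to\infty}M^{-1}\E[U_n;\tau>n]=1-M^{-1}\E[U_\tau;\tau<\infty].
\]
It suffices to choose $M_1$ and $M$ so that
\begin{equation}\label{eq:goal}
\bE[U_\tau;\tau<\infty]<M/2 .
\end{equation}
Indeed, the assertion for $M+u$ then holds with probability greater than $1/2$. The same argument applies to $-u$, so some realization of $u$ works for both signs.

We have $(\bE\,U(X_n)^2)^{1/2}\leq M+Cn$. By Lemma \ref{lem:gauss} (a) with $q=6/\eta$, the paths on which the second inequality in \eqref{eq:reg} fails at time $\tau$ contribute to \eqref{eq:goal} at most
\[
\sum_{n\geq0}(M+Cn)\,CM_1^{-3/\eta}(n+1)^{-3}.
\]
Fix $M_1$ so that this is at most $M/4$ for all $M\geq1$. The other paths contribute at most $2M_1\bE(\tau+1)^{1/2-\eta}$, so we have to estimate the tail of $\tau$.

Let $v_k=|\nabla u|(X_k)^2$ and $\ell=n^{(1-\eta)/2}$. Use Lemma \ref{lem:gauss} (b) with $K\geq8/\eta$. Outside an event of probability $C/n$, every ball $X_kB_m$ with $k<n$ contains a vertex where $|\nabla u|\geq n^{-\eta/4}$. Cut the time into blocks of length $m+1$. Call a block successful if the walk visits such a vertex during the block, or if there is none within distance $m$ at its beginning. Given $u$ and the past, a block is successful with probability at least $d^{-m}$. Hence there are at least $cn$ successful blocks before time $n$, except with exponentially small probability. It follows that
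\begin{equation}\label{eq:qv}
\bP\Big(\sum_{k<n}v_k<\ell^2\Big)\leq C/n .
\end{equation}

If $k<\tau$ and $U_k\leq\ell$, the supermartingale $1-e^{-U_k/\ell}$ decreases in conditional mean by at least $cv_k/\ell^2$. Thus $\bE\sum_{k<\tau}v_k1_{\{U_k\leq\ell\}}\leq CM\ell$. Also $\bP(\sup_kU_k>\ell)\leq M/\ell$. Together with \eqref{eq:qv} this gives
\[
\bP(\tau\geq n)\leq CMn^{-(1-\eta)/2},
\]
with $C$ independent of $M$. Therefore $\bE(\tau+1)^{1/2-\eta}\leq CM^{(1-2\eta)/(1-\eta)}$, and \eqref{eq:goal} holds for large $M$.
\end{proof}

Next we consider chains on a finite connected set $\Omega\subset\Gamma$. An oriented edge $(x,y)$ with $x\in\Omega$ is \emph{inner} if $y\in\Omega$ and \emph{outgoing} otherwise. Sums over inner edges are denoted by $\sumin$. Let rates $r(x,y)\in[1/2,2]$ be given on the inner and outgoing edges. Let $(Y_t)$ be the continuous time chain with generator $Lh(x)=\sum_yr(x,y)\nabla h(x,y)$, stopped at the exit time $\tau$ from $\Omega$. Fix $z\in\Omega$ and put
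\[
\rho(x)=\E_z\int_0^\tau1_{\{Y_t=x\}}\,dt .
\]
For every function $h$,
\begin{equation}\label{eq:dynkin}
\sum_{x\in\Omega}\rho(x)Lh(x)=\E_zh(Y_\tau)-h(z).
\end{equation}
In particular $\rho>0$ on $\Omega$, $\rho(x)\asymp\rho(y)$ on inner edges, and the sum of $\rho r$ over the outgoing edges is $1$.

For a function $\sigma$ on the inner and outgoing edges write
\[
\langle\sigma\rangle=\sum_{x\in\Omega}\sum_{y\sim x}\rho(x)r(x,y)\sigma(x,y),\qquad\|\sigma\|=\langle\sigma^2\rangle^{1/2}.
\]
A function $f$ vanishing off $\Omega$ is a \emph{response} to $\sigma$ if
\begin{equation}\label{eq:resp}
\langle(f+\sigma)\nabla h\rangle=0\quad\text{for all $h$ vanishing off $\Omega$}.
\end{equation}

\begin{Lem}\label{lem:resp}
If $f$ is a response to $\sigma$, then
\begin{itemize}
\item[(a)] $\|\nabla f\|\leq2\|\sigma\|$ and $\|f^*\nabla f\|\leq C\|f^*\sigma\|$;
\item[(b)] $\sum_{\Omega}\rho f^2v\leq10\|\sigma\|^2$ for every $v\geq0$ with $\sup_x\E_x\int_0^\tau v(Y_t)\,dt\leq1$.
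\end{itemize}
\end{Lem}
\begin{proof}
By \eqref{eq:dynkin}, $\langle\nabla h\rangle\leq0$ whenever $h\geq0$ vanishes off $\Omega$. We have
\begin{align*}
f\,\nabla f&=\tfrac12\nabla(f^2)-\tfrac12|\nabla f|^2,\\
f\,\nabla(f^3)&=\tfrac34\nabla(f^4)-\tfrac14\big((f(x)+f(y))^2+2f(y)^2\big)|\nabla f|^2 .
\end{align*}
Taking $h=f$ and $h=f^3$ in \eqref{eq:resp} we obtain
\[
\tfrac12\|\nabla f\|^2\leq\langle\sigma\nabla f\rangle,\qquad c\|f^*\nabla f\|^2\leq\langle|\sigma|(f^*)^2|\nabla f|\rangle,
\]
and (a) follows.

For (b) let $p_0(x)=\E_x\int_0^\tau v(Y_t)\,dt$ and $p=2p_0-p_0^2/2$. Then $0\leq p\leq3/2$ and $-Lp\geq v+\frac18\sum_yr|\nabla p|^2$. Take $h=fp$ in \eqref{eq:resp} and use the identity
\[
2f\,\nabla(fp)=\nabla(f^2p)+f^2\nabla p-p(y)|\nabla f|^2 .
\]
This gives
\[
\sum_\Omega\rho f^2v\leq\big\langle2\sigma f\nabla p-\tfrac18f^2|\nabla p|^2\big\rangle+\big\langle p(y)(2\sigma\nabla f-|\nabla f|^2)\big\rangle\leq\big(8+\tfrac32\big)\|\sigma\|^2 .\qedhere
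\]
\end{proof}

The \emph{current} of the chain is $J(x,y)=\rho(x)r(x,y)-\rho(y)r(y,x)$, where the second term is zero on outgoing edges. The \emph{$a$-walk} is the walk whose transition probabilities are proportional to $a$.

\begin{Lem}\label{lem:entropy}
Let $a\in[1/2,2]$ be conductances on the edges meeting $\Omega$. Let $g\geq\rho/2$ vanish off $\Omega$ and suppose that $J+a\nabla g=0$ on outgoing edges. Put
\[
I=\sumin\frac{(J+a\nabla g)^2}{\rho}.
\]
If $O\subset\Omega^c$ and $\P_z(Y_\tau\in O)\geq1/2$, then the $a$-walk from $z$ exits $\Omega$ into $O$ with probability at least $\frac14e^{-CI}$. Here $C$ depends only on $d$.
\end{Lem}
\begin{proof}
Let $v(x)$ be the probability that the $a$-walk from $x$ exits into $O$. Let $h=\log(\vartheta+v)$ with $\vartheta\in(0,1)$. For $x\in\Omega$ we have $\sum_ya(e^{\nabla h}-1)=0$. Hence $|\nabla h|\leq C$ on inner edges and
\[
\sum_ya\nabla h=-\sum_ya(e^{\nabla h}-1-\nabla h)\leq-c\sum_{y\in\Omega}|\nabla h|^2 .
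\]
By \eqref{eq:dynkin} and summation by parts,
\[
\E_zh(Y_\tau)-h(z)=\frac12\sumin(J+a\nabla g)\nabla h+\sum_{x\in\Omega}g(x)\sum_ya\nabla h\leq C_1I .
\]
Since $\E_zh(Y_\tau)\geq\frac12\log\vartheta$, we get $v(z)\geq\sqrt\vartheta\,e^{-C_1I}-\vartheta$. Choose $\sqrt\vartheta=\frac12e^{-C_1I}$.
\end{proof}

The last lemma says that a function of one variable is seldom much smaller than its derivative.

\begin{Lem}\label{lem:onevar}
Let $A$ and $\mu>0$ be smooth functions on $[-1,1]$. For every $\vartheta>0$,
\[
\int_{-1}^1\mu A'^{\,2}1_{\{|A|<\vartheta|A'|\}}\leq C\vartheta\int_{-1}^1\big(\mu A'^{\,2}+|\mu'|A'^{\,2}+\mu|A'A''|\big).
\]
\end{Lem}
\begin{proof}
Let $\Psi$ be the product of $A'$ and the truncation of $A$ to $[-\vartheta|A'|,\vartheta|A'|]$. Then $\Psi$ is Lipschitz, $|\Psi|\leq\vartheta A'^{\,2}$, and almost everywhere
\[
\Psi'\geq A'^{\,2}1_{\{|A|<\vartheta|A'|\}}-2\vartheta|A'A''| .
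\]
Multiply by $\mu$ and integrate by parts. To estimate the boundary terms use $\max\mu A'^{\,2}\leq\int\mu A'^{\,2}+\int|(\mu A'^{\,2})'|$.
\end{proof}

\section{Instability}\label{sect:inst}

Put
\[
s=\gamma/100,\qquad\delta(x)=w(x)^{-s}\ \text{ for }w(x)\geq1 .
\]

\begin{Prop}\label{prop:main}
There are constants $w_0$ and $C$ with the following property. Let $D\subset\{w\geq w_0\}$ and let $\Theta\colon\Gamma\to\R$ satisfy
\begin{equation}\label{eq:small}
|\nabla\Theta|(x)^2\leq\delta(x)^{12}\kappa(x)\quad\text{for }x\in D .
\end{equation}
Let $Y^0$ be the continuous time chain with rates $r_0=e^{\nabla\Theta/2}$, stopped on leaving $D$. Suppose that, from some starting point and with positive probability, $Y^0$ never leaves $D$ and
\[
\mathcal I:=\int_0^\infty\big(\delta|\nabla\Theta|^2\big)(Y^0_t)\,dt<\infty .
\]
Then there are conductances on the edges meeting $D$, with $|a(x,y)-1|\leq C\delta(x)$, such that the $a$-walk from some point stays in $D$ forever with positive probability.
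\end{Prop}

\begin{proof}
The constants $c,C$ below do not depend on $w_0$, $D$, $\Theta$ or the radius $N$ chosen in Step 1. We take $w_0$ large, so that $\delta$ is as small as needed on $D$.

\medskip
\noindent\emph{Step 1. A random drift.} Let $\phi(x)$ be the multiple of
\[
\E_x\big[e^{-\mathcal I};\,Y^0\text{ never leaves }D\big]
\]
with $\sup\phi=1$. Then $\phi=0$ off $D$ and $L_0\phi=\delta|\nabla\Theta|^2\phi$ on $D$, where $L_0$ is the generator of $Y^0$. Fix $z$ with $\phi(z)^2\geq7/8$. For $N>|z|$ let $\Omega\subset D$ be the component of $z$ in $\{\phi>1/2\}\cap B_N$.

For $j\geq1$ let $\delta_j=j^{-s}$ and
\begin{gather*}
\theta_j=(1-|w-j|)_+,\qquad\xi_j=\min\{1,(2+\log d-|w-j|)_+\},\\
Z_j=\{|w-j|\leq2+2\log d\}.
\end{gather*}
We use only the finitely many $j$ for which $Z_j$ meets $\Omega$. The sets $Z_j$ have bounded overlap, $\delta\asymp\delta_j$ on $Z_j$, and $\sum_j\theta_j=1$ on $\Omega$. If $\bar\theta_j\neq0$ on an edge, then $\bar\xi_j=1$ on it. If $\bar\xi_j\neq0$, then both ends of the edge lie in $Z_j$.

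Below, $i$ stands for a pair $(j,l)$ with $l\in\{1,2\}$. Define
\[
\chi_{j,1}=\cos(\Theta/\delta_j^5),\qquad\chi_{j,2}=\sin(\Theta/\delta_j^5),\qquad\sigma_i=\delta_j^3\,\bar\xi_j\nabla\chi_i .
\]
Let $\omega_i$ be independent and uniform on $[-1,1]$. Write $\bE$ for their expectation and $\partial_i=\partial/\partial\omega_i$. Put
\[
\alpha=\sum_i\omega_i\sigma_i,\qquad r=\exp\big(\tfrac12(\nabla\Theta+\alpha)\big).
\]
By \eqref{eq:small}, on inner and outgoing edges,
\begin{equation}\label{eq:rates}
|\sigma_i|+|\alpha|+|r-1|\leq C\delta^{-2}|\nabla\Theta|\leq C\delta^4\sqrt\kappa\leq\tfrac12c_0\sqrt\kappa .
\end{equation}
Let $Y$, $L$, $\rho$, $J$ be the objects of Section \ref{sect:prep} for these rates and the starting point $z$. The function $\rho$ is smooth in $\omega$. Put
\[
R_j=\sum_{x\in Z_j\cap\Omega}\rho(x)|\nabla\Theta|(x)^2,\qquad\cK=\sum_{x\in\Omega}\rho(x)\delta(x)|\nabla\Theta|(x)^2\asymp\sum_j\delta_jR_j .
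\]

Let $f_i=\partial_i\rho/\rho$ on $\Omega$ and $f_i=0$ elsewhere. Differentiate \eqref{eq:dynkin} for $h$ vanishing off $\Omega$. We find that $f_i$ is a response to $\sigma_i/2$, and that $1_\Omega\,\partial_i^2\rho/\rho$ is a response to $f_i\sigma_i+\sigma_i^2/4$.

By \eqref{eq:rates} and Proposition \ref{prop:super} (b), $c_0\E_x\int_0^\tau(\kappa V)(Y_t)\,dt\leq V(x)$. Since $V\asymp e^{-j/4}$ on $Z_j$, we get $\E_x\int_0^\tau(\kappa1_{Z_j})(Y_t)\,dt\leq C$ for $x\in Z_j$. By the strong Markov property this holds for all $x$. Lemma \ref{lem:resp} (b) and \eqref{eq:small} now give
\[
\sum_{x\in Z_j\cap\Omega}\rho(x)f_i(x)^2|\nabla\Theta|(x)^2\leq C\delta_j^{12}\|\sigma_i\|^2 .
\]
Using $\rho(x)\asymp\rho(y)$ on inner edges, we obtain
\begin{equation}\label{eq:key}
\begin{gathered}
\|\sigma_i\|^2\leq C\delta_j^{-4}R_j,\qquad\|f_i^*\sigma_i\|^2\leq C\delta_j^4R_j,\\
\|1_{\{x,y\in Z_j\}}f_i^*\nabla\Theta\|^2\leq C\delta_j^8R_j .
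\end{gathered}
\end{equation}

\medskip
\noindent\emph{Step 2. The chain $Y$ is likely to leave $B_N$.} On $\Omega$,
\[
L_0(\phi^2)=2\delta|\nabla\Theta|^2\phi^2+\sum_yr_0|\nabla\phi|^2\geq\tfrac12\delta|\nabla\Theta|^2+\tfrac12\sum_y|\nabla\phi|^2 .
\]
We have $r-r_0=r_0(\alpha/2+O(\alpha^2))$ and $\alpha^4\leq C\delta^4|\nabla\Theta|^2$. Integration by parts gives $\bE[\omega_i\rho]=\frac12\bE[(1-\omega_i^2)\rho f_i]$. Hence, by \eqref{eq:key} and the bounded overlap,
\begin{align*}
\Big|\bE\sum_\Omega\rho\,(L-L_0)(\phi^2)\Big|
&\leq C\,\bE\sum_{x\in\Omega}\sum_{y\sim x}\rho\Big(\sum_i|f_i\sigma_i|+\alpha^2\Big)|\nabla\phi|\\
&\leq\frac12\bE\sum_{x\in\Omega}\sum_{y\sim x}\rho|\nabla\phi|^2+C\,\bE\sum_j\delta_j^4R_j .
\end{align*}
The last term is at most $\frac14\bE\cK$ for large $w_0$. Let $q=\P_z(\phi(Y_\tau)\leq1/2)$. By \eqref{eq:dynkin},
\[
1-\tfrac34\bE q\geq\bE\,\E_z\phi(Y_\tau)^2\geq\tfrac78+\tfrac14\bE\cK ,
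\]
and therefore
\begin{equation}\label{eq:annealed}
\bE\cK\leq\tfrac12,\qquad\bE q\leq\tfrac16 .
\end{equation}
Note that $\phi(Y_\tau)>1/2$ implies $|Y_\tau|>N$.

\medskip
\noindent\emph{Step 3. The conductances.} On inner edges put $A=\nabla\Theta+\alpha-\nabla\log\rho$. Then
\begin{equation}\label{eq:J}
J=2\sqrt{\rho(x)\rho(y)}\,\sinh(A/2),\qquad\partial_iA=\sigma_i-\nabla f_i .
\end{equation}
We will approximate both $\alpha$ and $\nabla\Theta$ by gradients of small functions. For $\alpha$ we take $\psi=\sum_i\omega_i\delta_j^3\xi_j\chi_i$. It satisfies
\begin{equation}\label{eq:psi}
|\psi|\leq C\delta^3,\qquad|\nabla\psi-\alpha|\leq C\delta^3|\nabla w| .
\end{equation}
For $\nabla\Theta$ we let
\[
\tilde k_j=\delta_j^2(\chi_{j,1}f_{j,2}-\chi_{j,2}f_{j,1}),
\]
let $k_j$ be the truncation of $\tilde k_j$ to $[-\delta_j^5,\delta_j^5]$, and put $k=\sum_j\theta_jk_j$.

Consider an inner edge with $\bar\theta_j\neq0$. On it $\nabla f_i=\delta_j^3\nabla\chi_i-\partial_iA$. Since
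\[
\bar\chi_{j,1}\nabla\chi_{j,2}-\bar\chi_{j,2}\nabla\chi_{j,1}=\sin(\nabla\Theta/\delta_j^5),
\]
the product rule gives
\begin{align*}
\nabla\tilde k_j=\delta_j^5\sin(\nabla\Theta/\delta_j^5)&-\delta_j^2(\bar\chi_{j,1}\partial_{j,2}A-\bar\chi_{j,2}\partial_{j,1}A)\\
&+\delta_j^2(\bar f_{j,2}\nabla\chi_{j,1}-\bar f_{j,1}\nabla\chi_{j,2}).
\end{align*}
As $|\nabla\Theta|\leq\delta^6$, it follows that
\begin{equation}\label{eq:kj}
|\nabla\tilde k_j-\nabla\Theta|\leq C\delta|\nabla\Theta|+C\sum_{l=1}^2\big(\delta^2|\partial_{j,l}A|+\delta^{-3}f_{j,l}^*|\nabla\Theta|\big).
\end{equation}
The same bound holds for $k_j$. Indeed, if the truncation is active at an end of the edge, then $f_{j,1}^*+f_{j,2}^*>\delta_j^3$, while always
\[
|\nabla k_j-\nabla\Theta|\leq|\nabla\tilde k_j|+|\nabla\Theta|\leq|\nabla\tilde k_j-\nabla\Theta|+2|\nabla\Theta| .
\]
Moreover,
\begin{equation}\label{eq:k}
|k|\leq C\delta^5,\qquad\Big|\nabla k-\sum_j\bar\theta_j\nabla k_j\Big|\leq C\delta^5|\nabla w| .
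\end{equation}

Define $g=\rho e^{-\psi-k}$ and $F=\rho/G$. On inner edges let $\tilde A=-\nabla\log g$. There
\[
\tilde A-A=(\nabla\psi-\alpha)+(\nabla k-\nabla\Theta),\qquad\nabla w=A-\nabla\Theta-\alpha+\nabla\log F .
\]
So \eqref{eq:rates} and \eqref{eq:psi}--\eqref{eq:k} imply
\begin{equation}\label{eq:AA}
|\tilde A-A|\leq C\delta|A|+C\cR,
\end{equation}
where
\begin{align*}
\cR=\delta|\nabla\Theta|&+\sum_{i:\,x,y\in Z_j}\delta^{-3}f_i^*|\nabla\Theta|\\
&+\sum_{i:\,x,y\in Z_j}\delta^2|\partial_iA|1_{\{|A|<\delta_j|\partial_iA|\}}+\delta^3|\nabla\log F| .
\end{align*}
Since $\delta$ is small, we may replace $|A|$ by $|\tilde A|$ on the right side of \eqref{eq:AA}. Both $A$ and $\tilde A$ are bounded, $g/\rho=1+O(\delta^3)$ on $\Omega$, and $-\nabla g=2\sqrt{g(x)g(y)}\sinh(\tilde A/2)$. Comparing with \eqref{eq:J} we obtain
\[
|J+\nabla g|\leq C_2\delta|\nabla g|+C\rho\cR .
\]
For each unoriented inner edge fix an orientation and choose $a\in[1-C_2\delta,1+C_2\delta]$ minimizing $|J+a\nabla g|$. The minimum is at most $C\rho\cR$. On outgoing edges put $a=\rho r/g=1+O(\delta^3)$, so that $J+a\nabla g=0$ there. The quantity $I$ of Lemma \ref{lem:entropy} then satisfies
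\begin{equation}\label{eq:I}
I\leq C\sumin\rho\cR^2 .
\end{equation}

\medskip
\noindent\emph{Step 4. The first three terms of $\cR$.} By \eqref{eq:key}, the first two terms contribute at most $C\sum_j\delta_j^2R_j\leq C\cK$ to \eqref{eq:I}.

For the third term note that $\partial_i^2A=\nabla(f_i^2)-\nabla(\partial_i^2\rho/\rho)$. By Lemma \ref{lem:resp} (a) and \eqref{eq:key}, with the norms on the left taken over inner edges,
\[
\|\partial_iA\|+\|f_i^*\partial_iA\|+\|\partial_i^2A\|\leq C(\|\sigma_i\|+\|f_i^*\sigma_i\|)\leq C\delta_j^{-2}R_j^{1/2}.
\]
On every inner edge apply Lemma \ref{lem:onevar} in the variable $\omega_i$, with $\mu=\rho(x)$, $\mu'=\rho(x)f_i(x)$ and $\vartheta=\delta_j$. Summing over the edges gives
\[
\bE\sumin\rho\,|\partial_iA|^21_{\{|A|<\delta_j|\partial_iA|\}}\leq C\delta_j^{-3}\,\bE R_j .
\]
So the expected contribution of the third term is at most $C\sum_j\delta_j\bE R_j\leq C\,\bE\cK$.

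\medskip
\noindent\emph{Step 5. The last term of $\cR$.} We claim that
\begin{equation}\label{eq:fisher}
\mathcal F:=\sumin\rho\,\delta^6|\nabla\log F|^2\leq C_z+C\cK,
\end{equation}
where $C_z$ may depend on $z$, but not on $N$ or $\omega$.

On $\Omega$ and its neighbors put $\zeta=(\log(1/V))^{-6s}\asymp\delta^6$. For large $w_0$ this is an increasing concave function of $V$. By \eqref{eq:rates}, Proposition \ref{prop:super} (b) applies to the rates $r$ and also to the rates $2r-1$. Therefore, on $\Omega$,
\begin{equation}\label{eq:zeta}
L\zeta\leq0,\qquad-\Delta\zeta\leq-2L\zeta .
\end{equation}
On $\Omega$ let $v=-L(\zeta1_\Omega)$. Then $0\leq-L\zeta\leq v\leq C$ and $\E_x\int_0^\tau v(Y_t)\,dt=\zeta(x)$. By the strong Markov property, $\sum_\Omega\rho v1_{\{w\geq j\}}\leq Cj^{-6s}$ for $j\geq1$. Summing over dyadic $j$ gives
\begin{equation}\label{eq:v}
\sum_\Omega\rho v\,(1+\log w)\leq C .
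\end{equation}

Apply \eqref{eq:dynkin} to the function which equals $\zeta\log F$ on $\Omega$ and vanishes elsewhere. We get
\begin{equation}\label{eq:ent}
-\sumin\rho r\,\zeta(y)\nabla\log F=\zeta(z)\log F(z)+\sum_\Omega\rho v\log(1/F).
\end{equation}
Step 1 shows that $\rho(z)\kappa(z)\leq C$. With $F_0=w^{-8/\gamma}$ we have $\rho\log(1/F)\leq\rho\log(1/F_0)+GF_0$. Hence, by \eqref{eq:wlow} and \eqref{eq:v}, the right side of \eqref{eq:ent} is at most $C_z$.

Since $\nabla\log F$ is bounded on inner edges, $-\nabla\log F\geq c|\nabla\log F|^2-\nabla F/F$ there. Thus
\[
c\mathcal F\leq C_z+\sumin G(x)(r-1)\zeta(y)\nabla F+\sumin G(x)\zeta(y)\nabla F .
\]
By \eqref{eq:rates} and the Cauchy--Schwarz inequality, the first sum is at most $C\sqrt{\mathcal F\cK}$. The second sum equals
\[
\sumin F(x)\big(G(y)\zeta(x)-G(x)\zeta(y)\big).
\]
Including the outgoing edges changes it by at most $C$, because each new term is $O(\rho r)$. As $\Delta G=0$ on $\Omega$, the completed sum is $-\sum_\Omega\rho\Delta\zeta$. This is at most $C$ by \eqref{eq:zeta} and \eqref{eq:v}, and \eqref{eq:fisher} follows.

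\medskip
\noindent\emph{Step 6. Passage to the limit.} By \eqref{eq:annealed}, \eqref{eq:I} and Steps 4 and 5, $\bE I\leq I_0$ for a constant $I_0$ independent of $N$. Since also $\bE q\leq1/6$, Markov's inequality yields an $\omega$ with $q\leq1/2$ and $I\leq3I_0$. Let $a_N$ be the corresponding conductances, extended by $1$ to the other edges meeting $D$.

By Lemma \ref{lem:entropy}, the $a_N$-walk from $z$ exits $\Omega$ into $B_N^c$ with probability at least some $p>0$ independent of $N$. In particular, for $n\leq N-|z|$ it stays in $D$ during the first $n$ steps with probability at least $p$. Let $a$ be a pointwise limit of a subsequence of $(a_N)$. Then $|a-1|\leq C\delta$, and for every $n$ the $a$-walk from $z$ stays in $D$ during the first $n$ steps with probability at least $p$. Let $n\to\infty$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{tm:main}.} If $\Gamma$ is not amenable, it has a non-constant bounded harmonic function (cf. \cite{KV}) and we take $a\equiv1$. So let $\Gamma$ be amenable. Apply Proposition \ref{prop:doob} with $\eta=\gamma s/20$ and put $U_\pm=M\pm u$. Let $\Theta_\pm=2\log U_\pm$ where $U_\pm>0$, and let $\Theta_\pm=0$ elsewhere. For $w_1\geq w_0$ define
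\[
D_\pm=\big\{w\geq w_1,\ U_\pm>2M,\ |\nabla u|\leq U_\pm/2,\ |\nabla\Theta_\pm|^2\leq\delta^{12}\kappa\big\}.
\]
We verify the hypothesis of Proposition \ref{prop:main} for either sign, which we drop from the notation.

Let $E$ be the event that the $U$-walk satisfies \eqref{eq:reg} for all $n$. On paths which satisfy \eqref{eq:reg} up to time $n\geq1$, the density of the law of $(Y_0,\dots,Y_n)$ with respect to the law of $(X_0,\dots,X_n)$ is $U(X_n)/M\leq Cn^2$. Combine this with \eqref{eq:wlow}, Proposition \ref{prop:super} (a) and the Borel--Cantelli lemma. Almost surely on $E$, for all large $n$,
\[
n^{\gamma/4}\leq w(Y_n)\leq n\log d,\qquad\kappa(Y_n)\geq n^{\gamma/4-1}.
\]
By \eqref{eq:reg} we also have $U(Y_n)\to\infty$ and $|\nabla\Theta|(Y_n)^2\leq Cn^{4\eta-1}$. Since $4\eta<\gamma/4-12s$, it follows that $Y_n\in D$ for all large $n$. For these $n$,
\[
\big(\delta|\nabla\Theta|^2\big)(Y_n)\leq Cn^{4\eta-1-\gamma s/4}=Cn^{-1-\eta},
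\]
which is summable.

On $D$ the rates $e^{\nabla\Theta/2}=U(y)/U(x)$ add up to $d$. So $Y^0$ makes the steps of the $U$-walk with independent exponential holding times of mean $1/d$. The event $E$ has positive probability, and the Markov property at a large fixed time gives the hypothesis of Proposition \ref{prop:main}.

Both ends of an edge meeting $D_+$ lie in $\{u>0\}$, and both ends of an edge meeting $D_-$ lie in $\{u<0\}$. We can therefore use the conductances of Proposition \ref{prop:main} for $D_+$ and $D_-$ at the same time, and put $a=1$ on all other edges. On the modified edges $|a-1|\leq Cw^{-s}$. This is at most $\varepsilon$ if $w_1$ is large, and it tends to $0$ at infinity.

Let $h(x)$ be the probability that the $a$-walk from $x$ lies in $D_+$ at all large times. It is bounded and $a$-harmonic. There is a point of $D_+$ where $h>0$ and a point of $D_-$ where $h<1$. If $h$ were constant, it would equal $0$ or $1$ by L\'evy's zero-one law. Hence $h$ is not constant. \qed

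\section{Return probability, entropy and speed}\label{sect:ret}

\noindent{\bf Proof of Theorem \ref{tm:return}.} Since $H(X_n)\leq n\log d$, case (a) is case (b) with $\nu=1$.

Fix $n$. Suppose that $W\ni o$ is a finite symmetric set with $\P(X_k\in W)\geq3/4$ for all $k\leq n$. Let $T$ be the exit time of $X$ from $W^2$. If $T\leq n$ and $X_T^{-1}X_n\in W$, then $X_n\notin W$. By the strong Markov property $\frac34\P(T\leq n)\leq\frac14$, that is, $\P(T\leq n)\leq1/3$.

Let $\eta>0$ and $K=\lceil n^\eta\rceil$. Restarting the walk after each such exit, we see that
\[
\Sigma_n=(W^2B_1)^K
\]
contains $X_0,\dots,X_n$ with probability at least $1-3^{-K}$. It remains to choose $W$ and to estimate $\lambda(\Sigma_n)$.

In case (b) take
\[
W=\bigcup_{k\leq n}\big\{x:P^k(o,x)\geq e^{-4Cn^\nu}\big\}.
\]
Markov's inequality for $-\log P^k(o,X_k)$ shows that $W$ has the required property. Since $|W|\leq(n+1)e^{4Cn^\nu}$, we have $\log|\Sigma_n|\leq C'n^{\nu+\eta}$. Let $m=\lceil C''n^{(\nu+\eta)/\beta}\rceil$ with $C''$ large. Then
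\[
(1-\lambda(\Sigma_n))^{2m}\leq\operatorname{tr}P_{\Sigma_n}^{2m}\leq|\Sigma_n|P^{2m}(o,o)\leq\exp(-n^{\nu+\eta}).
\]
Hence $\lambda(\Sigma_n)\geq c'n^{-(\nu+\eta)(1-\beta)/\beta}$, and (R) holds if $\eta$ is small.

In case (c) take $W=B_{4Cn^\nu}$. Then $\Sigma_n\subset B_{C'n^{\nu+\eta}}$, so $\lambda(\Sigma_n)\geq c'n^{-(\nu+\eta)\theta}$. Again (R) holds if $\eta$ is small. \qed

\end{document}
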